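# Spinning Bodies near Black Holes: Non-Integrability and Chaos by Fifth Order in Spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** The covariant hamiltonian formalism for spinning test bodies allows infinitely many couplings of spin to curvature. It is proved that no choice of these couplings preserves both the Carter and the Rüdiger constant through fifth order in spin, in any Kerr space-time with $|a|<M$. The obstruction is obtained in closed form. In Schwarzschild space-time it splits the separatrix, so every body of this class with the Tulczyjew centre of mass, a test black hole included, has chaotic orbits for all sufficiently small non-zero spin.

## 1. Introduction

Models of extreme-mass-ratio inspirals rely on the constants of motion of the small body. Van Holten [1], building on [2], gave a hamiltonian description of spinning bodies whose brackets are independent of the couplings. He showed that the constants associated with Killing vectors survive a Stern–Gerlach interaction. Integrability in Kerr space-time requires two further constants, those of Carter and Rüdiger [3]. Their survival does depend on the hamiltonian.

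For the quadrupole of a black hole both constants exist at second order in spin [4]. Their asymptotic conservation in scattering was found through fourth order, and fails at fifth order for the radial action tested in [5]. An electromagnetic analogue fails at third order [6].

The strongest result so far is due to Ramond [7], who constructed both constants through fourth order. At fifth order he evaluated resonant averages numerically, on twelve Kerr tori and three Schwarzschild tori. He found that no member of a 24-parameter family of time-reversal-invariant couplings admits a continuation. Chaos has been observed numerically in the pole-dipole model [8], but that model lacks the multipoles of a black hole.

This paper gives a proof of the breakdown. It holds for every $|a|<M$, without any discrete symmetry, and with arbitrary couplings at the lower orders as well. In Schwarzschild space-time the paper goes beyond the absence of constants and proves chaos, which no adjustment of the couplings can remove.

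## 2. Hamiltonians and constants of motion

The mass of the body and the mass $M$ of the black hole are scaled to one, and the signature is $(+---)$. The variables are the position $x$, the momentum $\pi$ and the spin tensor. Two phase spaces are considered:

- the unconstrained one of [1];
- its Dirac reduction by the Tulczyjew condition $\Sigma^{\mu\nu}\pi_\nu=0$, which gives the Mathisson–Papapetrou–Dixon equations.

The motion takes place on the level $H=0$ of

$$H=\tfrac12(\pi^2-1)+\sum_{n\ge2}H_n. \tag{1}$$

Here $H_n$ is any covariant polynomial in $\pi$, the curvature and its derivatives that contains $n$ derivatives of the metric. It is homogeneous of degree $n$ in the spin tensor and its magnitude $S$, and its coefficients may depend on $\pi^2$. This is the order counting of [7]. It includes the hamiltonians of [1], all spin-induced multipoles and adiabatic tidal terms.

Let $K$ be Carter's constant, and let $Q$ be Rüdiger's constant, the contraction of the Killing–Yano tensor with the velocity and the spin vector.

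**Theorem 1.** *For any $|a|<1$ and any hamiltonian (1), on either phase space, there is no pair*

$$\hat Q=Q+Q_2+\dots+Q_5,\qquad \hat K=K+K_1+K_2+K_3$$

*with $\{\hat Q,H\}=O(S^6)$ and $\{\hat K,H\}=O(S^4)$ on $H=0$. Here $Q_k,K_k$ are homogeneous polynomials of degree $k$ in the spin and $S$. Their coefficients may be arbitrary smooth, stationary, axisymmetric functions of position and velocity, defined near the stable bound equatorial geodesics.*

**Theorem 2.** *Let $a=0$, impose the Tulczyjew condition, and let $H$ be real, covariant and smooth, with an expansion (1). For every sufficiently small $S>0$ the motion, reduced by time translations and rotations, has a hyperbolic periodic orbit whose stable and unstable manifolds cross. It therefore has positive topological entropy.*

## 3. Chiral variables

Write vectors as complex quaternions, $v=v^0+iv^ke_k$, so that $v\cdot w=\mathrm{Re}(v\bar w)$. Imaginary quaternions, called triplets, multiply as $pq=-p\cdot q+p\times q$. Self-dual two-forms act on vectors as triplets from the left, and anti-self-dual ones from the right. A right triplet $C$ is converted into a left one by $C\mapsto\pi C\pi^{-1}$.

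Let $\Sigma$ be a left triplet. Let $\omega_L$ be the covariant angular velocity of a left body frame, and $\omega_R$ that of the corresponding right frame, converted to the left. Consider the symplectic potentials

$$\theta_t=\pi\cdot dx+\Sigma\cdot[(1-t)\omega_L+t\omega_R].$$

They satisfy $\theta_1-\theta_0=y\cdot D\pi$, where $y=s\pi$ and $s=-2\Sigma/\pi^2$. The Tulczyjew particle has potential $\theta_{1/2}$. The potential $\theta_0$ describes the unconstrained particle on the complex Poisson submanifold where the spin is self-dual. Chiral descriptions of this kind appear in [9].

Let $\Phi_t$ transport all variables parallel along the geodesic with tangent $y$, and let $\Omega_{L,R}$ be the curvatures of the two triplet bundles. Following Kim [10], define a reference model by

$$\theta=\theta_0+\vartheta,\qquad \vartheta=\int_0^1(1-t)\,\Phi_t^*\,\iota_y(\Sigma\cdot\Omega_L)\,dt. \tag{2}$$

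Differentiating $\Phi_t^*\theta_t$ with respect to $t$ gives

$$\Phi_1^*\theta_1=\theta+\int_0^1t\,\Phi_t^*\,\iota_y(\Sigma\cdot\Omega_R)\,dt. \tag{3}$$

The potentials $\theta_0$, $\theta_{1/2}$ and $\theta$ differ by covariant one-forms that vanish with the spin. Interpolate linearly between two of them and solve Moser's equation $\iota_Vd\theta^{(\sigma)}=-\partial_\sigma\theta^{(\sigma)}$. The field $V$ is covariant and raises the degree in spin; at lowest order it is a displacement along $y$. Its flow is thus a formal power series that maps one bracket to the other and preserves the form (1). It suffices to work with $\theta$.

Each order is polynomial in the spin, so the spin may be taken complex. Since $S$ is a Casimir, we may then set $S=0$, that is,

$$s\cdot s=0 .$$

Let $W_{L,R}$ be the two Weyl tensors, regarded as traceless symmetric matrices on triplets. Put $w_{L,R}=s\cdot W_{L,R}\,s$, and denote derivatives along $\Phi_t$ by primes.

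*For null $s$ and $\pi^2=1$, every $H_n$ is a polynomial in $w_L,w_R,w_L',w_R',\dots$.* To see this, write $s$ as the square of a spinor $o$. By the Bianchi and Ricci identities only symmetrized derivatives of the Weyl spinors are needed. Use $\pi$ to convert primed indices into unprimed ones. A term with $n$ derivatives of the metric then has $2n$ curvature indices and $2n$ factors $o$. Since $o_Ao^A=0$, every curvature index must be contracted with an $o$, which proves the claim. The dependence of $H_n$ on $\pi^2$ can be absorbed in the time parameter and in higher-order terms.

In Kerr space-time the two Killing spinors [11] are a left triplet $A$ and a right triplet $C$. With $\xi=i\partial_t$ they satisfy

$$\nabla_vA=\mathrm{Im}(\xi\bar v),\qquad \nabla_vC=\mathrm{Im}(\bar v\xi),\qquad \nabla_v\xi=F_Lv+vF_R,$$

$$R(v,w)u=-[W_L\,\mathrm{Im}(v\bar w)]\,u-u\,[W_R\,\mathrm{Im}(\bar wv)]. \tag{4}$$

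Here $F_L,W_L$ are the gradient and Hessian of $\mu_LU^{-1/2}$, with $U=A\cdot A$. Likewise $F_R,W_R$ are those of $\mu_RV^{-1/2}$, with $V=C\cdot C$. For Kerr, $U,V=(r\mp ia\cos\theta)^2$ and $\mu_L=\mu_R=\frac12$. The equations are consistent for independent $\mu_L,\mu_R$, when they describe complex Kerr–NUT metrics.

Set $\pi^2=1$, $B=\pi C\bar\pi$ and $\xi\bar\pi=\varepsilon+X$, where $\varepsilon=iE$. From now on $F_R$ and $W_R$ are evaluated at $B$. Let $T$ be the derivative along geodesics with parallel spin. Then

$$TA=TB=X,\qquad TX=F_L+F_R,\qquad T\varepsilon=0. \tag{5}$$

Hence $\Delta=A-B$ is parallel. One has $\Delta^2=-4K$ and, up to normalization, $Q=\Delta\cdot\Sigma$.

Introduce the scalars

$$\alpha=A\cdot s,\quad\beta=B\cdot s,\quad e=X\cdot s,\quad\chi=s\cdot(A\times B),$$

$$p_A=A\cdot X,\quad p_B=B\cdot X,\quad \kappa=\varepsilon\chi+eA\cdot B .$$

Then $w_L=3\mu_L\alpha^2U^{-5/2}$ and $w_R=3\mu_R\beta^2V^{-5/2}$. By (4), $\alpha$, $\beta$ and $e$ are constant along $\Phi_t$, and

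$$\tfrac12U'=b_L=-\varepsilon\alpha-s\cdot(A\times X),\qquad b_L'=-e^2+2\alpha\,s\cdot F_R,$$

$$\tfrac12V'=b_R=-\varepsilon\beta+s\cdot(B\times X),\qquad b_R'=-e^2+2\beta\,s\cdot F_L. \tag{6}$$

## 4. The fifth-order term

First take the reference model with $H=\frac12(\pi^2-1)$. If $\mu_L=0$, the motion is geodesic and $Q$ is conserved. If $\mu_R=0$, the same holds after applying $\Phi_1$, by (3), and $Q$ is invariant under $\Phi_1$. So every term of $\dot Q$ contains $\mu_L\mu_R$.

Equations (4) are invariant under changes of the unit of length and under $(A,C,\xi,\mu)\to(cA,cC,c\xi,c^3\mu)$. A term of $\dot Q$ with $n$ factors $s$ and $k$ factors $\mu$ therefore has degree $n-2k\ge0$ in $(\varepsilon,X)$. Through fifth order only the terms bilinear in $\mu_L,\mu_R$ occur.

Let $\mathcal D$ be the hamiltonian vector field of $Q$ for $\theta_0$. Then $\dot Q=-\mathcal DH+d\vartheta(\mathcal D,\partial_\tau)$, and the first term does not contain $\mu_R$. We thus need the part linear in $\mu_R$ of

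$$\mathcal D\,\vartheta(T)-T\,\vartheta(\mathcal D), \tag{7}$$

where $\mathcal D$ and $T$ are evaluated at $\mu_L=0$ and therefore commute.

The field $\mathcal D$ acts by $\delta x=(B\times s)\pi$, $D\pi=(X\times s)\pi$ and $Ds=\Delta\times s$. With $g=-\mu_RV^{-3/2}$ this gives

$$\mathcal DA=p_Bs-eB-\varepsilon B\times s,\qquad \mathcal DB=p_Bs+eB-2\beta X-\varepsilon B\times s,$$

$$\mathcal DX=g(B\times s)\times B-\varepsilon X\times s-X\times(X\times s),\qquad\mathcal D\varepsilon=0 .$$

Consequently

$$\mathcal D\alpha=\mathcal D\beta=-\chi-e\beta,\qquad\mathcal DU=2(\alpha p_B-\kappa),\qquad\mathcal DV=2(eV-\beta p_B),$$

$$\mathcal Db_L=\kappa-eU+\alpha(p_A-p_B)+O(s^2),$$

$$\mathcal Db_R=\kappa-eV-\beta(p_A-p_B)+O(s^2). \tag{8}$$

A variation of the initial data produces a Jacobi field $Z(t)\pi$ along $\Phi_t$, obeying $Z''=-sW_R\,\mathrm{Im}(\bar Zs)$. Put $Z=l-sk$, with $l$ a scalar affine in $t$. Then $k''=lW_Rs$ and $\mathrm{Im}(s\bar Z)=(l+2s\cdot\mathrm{Im}\,k)s$. The initial data are:

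- for $T$: $l=1$ and $k(0)=k'(0)=0$;
- for $\mathcal D$: $l=-\lambda$ with $\lambda=\beta+t(\alpha-\beta)$, $k(0)=B$ and $k'(0)=\Delta+e$.

Writing $\langle f\rangle=\int_0^t(t-t_1)f(t_1)\,dt_1$, we obtain

$$\vartheta(T)=\int_0^1(1-t)(1+2\langle w_R\rangle)\,w_L\,dt,\qquad \vartheta(\mathcal D)=\int_0^1(1-t)(\lambda-2\langle\lambda w_R\rangle)\,w_L\,dt .$$

In these integrals $w_L$ is evaluated at $U(t)=U+2tb_L-t^2e^2+4\alpha\langle g\beta\rangle$.

The parameter $\mu_R$ also enters (7) through $TX$ and $\mathcal DX$. This contributes $g(\beta+\lambda)\chi$ to $(\mathcal D-\lambda T)b_L$, and $-g(\beta+\lambda)\beta$ to $(\mathcal D-\lambda T)e$.

Collect these terms, and omit the $T$-derivative of a function of fifth degree. Through fifth order the result is

$$\dot Q=\mathcal D\int_0^1 2(1-t)\langle w_R\rangle w_L\,dt+\mathcal DG_0+G_1,$$

where, with $\Lambda=\mu_L\mu_R\alpha^2U^{-7/2}V^{-3/2}$,

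$$G_0=4\alpha\int_0^1(1-t)\langle g\beta\rangle\,\partial_Uw_L\,dt=\Lambda\alpha\beta\Big[\frac54-\frac34\Big(\frac{7b_L}U+\frac{b_R}V\Big)\Big],$$

$$\begin{aligned}G_1&=2g\int_0^1(1-t)(\beta+\lambda)(t\chi+t^2e\beta)\,\partial_Uw_L\,dt\\&=\frac\Lambda4\Big[5\chi(\alpha+3\beta)-(3\alpha+7\beta)\Big(\frac{7\chi b_L}U-e\beta\Big)\Big].\end{aligned}$$

For null $s$, the Gram formula for a product of two triple products gives

$$\chi b_L=-\alpha\kappa+\alpha^2p_B-\alpha\beta p_A+e\beta U,\qquad \chi b_R=-\beta\kappa-\alpha\beta p_B+\beta^2p_A+e\alpha V .$$

Using these and (8), the fourth-order terms cancel, and

$$\mathcal DG_0+G_1=\tfrac14T[\Lambda\alpha\beta(3\alpha+2\beta)]+\frac{3\Lambda\beta}{4V}(2\alpha+3\beta)(\alpha p_B+\beta p_A-\kappa).$$

By the same identities, the last term equals

$$\tfrac1{60}\mathcal D(w_Rw_L')-\tfrac1{12}w_R[(\alpha+\beta)Tw_L+ew_L].$$

Adding a term $\delta H$ to the hamiltonian adds $-\mathcal D\,\delta H$ to $\dot Q$, up to terms two orders higher in spin. So the covariant pieces are removed by choosing

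$$H_*=\tfrac12(\pi^2-1)+\tfrac1{12}w_Lw_R+\tfrac1{15}w_Rw_L'+\tfrac1{60}w_Lw_R' .$$

Absorbing the $T$-derivatives in $Q_*=Q+O(s^5)$ leaves

$$\boxed{\ \dot Q_*=\mathcal R+O(s^6),\qquad\mathcal R=-\tfrac1{24}(\alpha+\beta)\,(w_R\,Tw_L-w_L\,Tw_R).\ } \tag{9}$$

A general hamiltonian is $H_*+\delta H$. Let $n\le5$ be the lowest degree occurring in $\delta H$, with $n=5$ if $\delta H=O(s^6)$. Then

$$\dot Q_*=F+O(s^{n+1}),\qquad F=\delta_{n5}\mathcal R-\mathcal D\,\delta H_n. \tag{10}$$

Here only the rotation $Ds=\Delta\times s$ in $\mathcal D$ contributes.

## 5. Resonances and residues

On an equatorial geodesic $U=V=r^2$. In a parallel frame $A,B=R\pm i\ell e_3$, where $\ell=L-aE$ and $K=\ell^2$. By (5), $R$ moves in the plane orthogonal to $e_3$, with

$$\ddot R=-R/r^3,\qquad\rho^2:=R^2=r^2+K,\qquad X^2=\eta+2/r,\qquad\eta=E^2-1 .$$

Its polar angle $\psi$ is Marck's precession angle [12]. Its angular momentum is $j=E\ell+a$, as follows by comparing

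$$r^2\dot r^2=\eta r^2+2r-N+2K/r,\qquad N=j^2-\eta K,$$

with the Kerr radial equation. The sign of $j$ is fixed by $b_L=b_R$ at $a=0$.

Write $\alpha=z+q$ and $\beta=z-q$, where

$$q=i\ell s_3,\qquad z=R\cdot s=z_++z_-,\qquad z_\pm\propto\rho e^{\pm i\psi},\qquad z_+z_-=-\tfrac14\rho^2s_3^2 .$$

Then $\rho^2\dot z_\pm=(r\dot r\pm ij)z_\pm$. The $m$-th harmonic $F_m$ of $F$ is its part proportional to $e^{im\psi}$. On this harmonic $\mathcal D$ acts as multiplication by $2m\ell$.

From now on the prime is multiplied by $i$. Equations (6) and (9) become

$$U',V'=2(b\pm\varkappa q),\qquad b=Ez+i\ell(\dot z_+-\dot z_-),\qquad\varkappa=-a/\ell,$$

$$\tfrac12U''=\dot z^2+\alpha\beta V^{-3/2},\qquad\tfrac12V''=\dot z^2+\alpha\beta U^{-3/2},\qquad\mathcal R=\tfrac34\,qz\alpha\beta\,\dot z\,r^{-10}. \tag{11}$$

For an eccentric orbit, $(r,r^2\dot r)$ lies on an elliptic curve with a branch point at $r=0$. The functions $z_\pm$ solve $\ddot z=-z/r^3$. They are regular at all finite $r$, including $r=0$, and grow like $r$ at infinity, where $F=O(r^{-3})$. Hence the only pole of $F_m\,d\tau$ is at $r=0$.

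Let $\mathrm{Res}_m$ be the residue there, with $z_+$ normalized to one at $r=0$. It is a Laurent polynomial in $E$ and $\ell$. Let $\Gamma$ be the algebraic curve of circular orbits, parametrized by $v=r^{-1/2}$:

$$E=\frac{1-2v^2+av^3}{\sqrt{1-3v^2+2av^3}},\qquad\ell=\frac{1-av}{v\sqrt{1-3v^2+2av^3}} .$$

**Proposition.** *For every $\delta H$ and every $|a|<1$, some $\mathrm{Res}_m$ with $m>0$ does not vanish identically on $\Gamma$.*

This is proved in section 6. We first show that it implies Theorem 1.

Suppose that $\hat Q,\hat K$ exist and that $\hat Q-Q_*$ begins with a term $Q_k$, $2\le k<n$. Then $TQ_k=0$. For circular orbits the radial, polar and precession frequencies are in the ratio

$$\sqrt{1-6v^2+8av^3-3a^2v^4}:\sqrt{1-4av^3+3a^2v^4}:\sqrt{1-3v^2+2av^3}.$$

These three functions are linearly independent. By analyticity, non-resonant tori are therefore dense, and so $Q_k=f(E,L,K)Q^k$. The function $f$ is smooth up to the equatorial boundary by Whitney's theorem on even functions, since $K-\ell^2=p_\theta^2$ at $\theta=\pi/2$.

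Subtract $f\hat Q^k$ from $\hat Q$, with $f$ evaluated on the exact Killing constants and on $\hat K$. The subtracted term is conserved through fifth order. After finitely many steps $\hat Q=Q_*+Q_n+\dots$, and (10) gives $TQ_n=-F$.

Now apply Poincaré's resonance argument, as in [7]. Let $\Delta\psi$ be the advance of $\psi$ in one radial period. If $e^{im\Delta\psi}=1$, the integral of $F_m\,d\tau$ over that period must vanish.

Integrate $F_m\,d\tau$ around a period parallelogram whose base is the real orbit. The base and the side opposite to it give multiples of this vanishing integral. The other two sides cancel because $e^{im\Delta\psi}=1$. Hence $\mathrm{Res}_m=0$ at every such resonance.

Along a straight segment of bound orbits in the $(E,\ell)$ plane ending on the separatrix, $\Delta\psi$ diverges. The Laurent polynomial $\mathrm{Res}_m$ thus has infinitely many zeros on every such segment, and so vanishes identically. This contradicts the Proposition and proves Theorem 1.

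## 6. Curvature couplings

It remains to prove the Proposition. Suppose that all $\mathrm{Res}_m$ with $m>0$ vanish on $\Gamma$. For given $m$ define

$$I_k=\mathrm{Res}\,z_+^mr^{-k}d\tau,\qquad J_k=\mathrm{Res}\,z_+^m\dot r\,r^{1-k}d\tau,$$

normalized by $J_2=1$. Expansion at $r=0$ shows that $I_k=0$ for $k\le4$ and $J_k=0$ for $k\le1$. Differentiating $z_+^m\rho^2r^{-k}$ and $z_+^m(r\dot r-ij)r^{-k}$ gives

$$kKJ_{k+2}=(m+2-k)J_k+imjI_k, \tag{12}$$

$$(2k+1)KI_{k+3}=(m+1-k)\eta I_k+(2m+1-2k)I_{k+1}+kNI_{k+2}+ikjJ_{k+2}. \tag{13}$$

In particular $I_5=imj/(5K^2)$, which excludes $n=2$.

The residues are algebraic on $\Gamma$, so they may be continued to any of its points. We use two limits:

- **(I)** $v\to0$. Then $\ell\to\infty$, $\eta\to0$, $j\sim\ell$ and $N\sim K$. Put $\delta=\ell^{-2}$.
- **(II)** $v\to1/a$, for $a\ne0$. Then $\ell\to0$, $j\to a$ and $N\to a^2$. Put $\delta=\ell^2$.

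For $k\ge5$, equations (12) and (13) give

$$I_{k+1}\sim\frac{k-2}{2k-3}\,\frac NK\,I_k\quad\text{in both limits},\qquad J_{k+2}\sim\frac{imj}{kK}\,I_k\quad\text{in (I)}. \tag{14}$$

None of these residues vanishes identically.

To find the leading terms, set $r=K\varrho/N$ and measure $\tau$ in units of $K^2N^{-5/2}$. The equations become

$$(\varrho\dot\varrho)^2=\frac2\varrho-1+2\delta_1\varrho+\delta_3\varrho^2,\qquad\rho^2=K(1+\delta_1\varrho^2),\qquad\dot\psi=\frac{\delta_2}{1+\delta_1\varrho^2}.$$

Here $\delta_1=K/N^2$ and $\delta_2=jKN^{-5/2}$ are of order $\delta$, and $\delta_3=\eta K^2/N^3=O(\delta^2)$.

At $\delta=0$ the $z_\pm$ are constant. Neither the integrands nor their first corrections in $\delta$ then have a residue. Indeed, terms even in $\dot r$ involve only half-integer powers of $\varrho$, and odd terms have the form $\varrho^{-k}d\varrho$ with $k\ge2$. The leading residue therefore comes only from the phase $e^{im\psi}$ multiplying the even terms. With relative error $O(\delta)$, we may set $\delta=0$ in the integrand, discard odd terms, and integrate by parts at constant $z_\pm$.

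In this approximation, and in the original units, (11) reduces to

$$\tfrac12U'=\varkappa\alpha+b_0,\qquad\tfrac12V'=\varkappa\beta+b_0,\qquad\tfrac12U''=\alpha\beta V^{-3/2},$$

where $b_0=i(z_+-z_-)r\dot r/\ell$ and $(z_+-z_-)^2=\alpha\beta$. Integration by parts replaces $b_0^2r^{-k-2}$ by $\alpha\beta r^{-k-3}/k$. Omitting the common factor $3\mu_L$, we find

$$w_L'\to-5\varkappa\alpha^3r^{-7},\qquad w_L''\to35\varkappa^2\alpha^4r^{-9},\qquad w_L'''\to-315\varkappa^3\alpha^5r^{-11}+15\varkappa\alpha^3\beta^2r^{-12}. \tag{15}$$

The formulas for $w_R$ follow by exchanging $\alpha$ and $\beta$. The last term in (15) is removed by adding a constant multiple of $w_Rw_L'$ to $w_L'''$, and we use this modified basis.

The couplings quadratic in curvature reduce to

$$(\alpha^4,\ \alpha^2\beta^2,\ \beta^4)\,r^{-10}\quad(n=4),\qquad\varkappa\,(\alpha^5,\ \alpha^3\beta^2,\ \alpha^2\beta^3,\ \beta^5)\,r^{-12}\quad(n=5). \tag{16}$$

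At fixed $n$ these terms have a common size, apart from a factor $a/\sqrt N$ for each $\varkappa$. On the same scale $\mathcal R/\ell$ is $O(\delta)$.

None of these lists contains $\alpha^{n-1}\beta$. A non-zero combination is therefore not a multiple of $q^n\propto(\alpha-\beta)^n$. Its highest power $z^m$ has $m\ge1$, and by (14) it has a non-zero residue in harmonic $m$.

**Rotating black hole.** Let $a\ne0$. In limit (I) each $\varkappa$ is a factor of order $\delta^{1/2}$. The terms (16) then dominate the linear couplings, $\mathcal R$ and the errors, so their coefficients vanish.

In limit (II) each $\varkappa$ is a factor of order one. The linear couplings (15) now dominate $\mathcal R$ and the errors, so their coefficients vanish too.

Thus $\delta H_n=0$, which forces $n=5$ and $F=\mathcal R$. But $z_+^3\dot z_+r^{-10}$ has residue $\frac52J_{12}\not\equiv0$. This is a contradiction.

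**Non-rotating black hole.** Let $a=0$, so that $U\equiv V$, $j=E\ell$ and $N=K$. Until further notice keep only the highest harmonic, $z=z_+$. Then

$$b=\frac i\ell(zr\dot r-r^2\dot z),\qquad b^2=r^2\dot z^2+\Big(1-\frac2r\Big)z^2,\qquad r\dot r\dot z=X^2z+ij\dot z .$$

From (11),

$$(r^{-5})''=30\dot z^2r^{-7}+35z^2r^{-9}-75z^2r^{-10},$$

$$(r^{-5})'''=-15b\,(14\dot z^2r^{-9}+21z^2r^{-11}-50z^2r^{-12}).$$

An arrow now denotes the exact residue. Integration by parts with (12) and (13) gives

$$z^{m-1}b\,r^{-k}\to\frac{i(m+2-k)}{m\ell}J_k, \tag{17}$$

$$(m-1)Kz^{m-2}\dot z^2r^{-k}\to(m+1-k)\eta I_k+(2m+1-2k)I_{k+1}+\frac{k(2m-k)}m\,ijJ_{k+2}. \tag{18}$$

For $n=3$, the coupling $(c_L\alpha^2+c_R\beta^2)(r^{-5})'$ has highest harmonic $m=3$ or $m=2$. Its residue is a non-zero multiple of $J_7$ by (17). This case is excluded.

For $n=4$, limit (I) removes the quadratic couplings as before. The linear coupling has highest harmonic $m=4$ or $m=3$. By (13), (14) and (18), the residue of $z^{m-2}(r^{-5})''$ is asymptotically

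$$\frac{10I_7-25I_8}K\quad(m=4),\qquad\frac{30I_7-70I_8}K\quad(m=3).$$

Both are non-zero, since $I_8\sim\frac5{11}I_7$. This case is excluded as well.

For $n=5$, the even harmonics come from the terms odd in $q$. In $\delta H_5$ these are multiples of

$$\mathcal T_1=qz\,(r^{-5})''',\qquad\mathcal T_2=qz(z^2+q^2)\,b\,r^{-12}.$$

We would therefore need constants $c_1,c_2$ such that

$$qz\alpha\beta\dot z\,r^{-10}+m\ell\,(c_1\mathcal T_1+c_2\mathcal T_2) \tag{19}$$

has zero residue for both $m=4$ and $m=2$.

Take $m=4$ first. Differentiating $z^2\dot z^2r^{-7}$ shows that $z\dot z^2br^{-9}$ has the same residue as

$$-\frac i\ell\Big[6z^3\dot zr^{-10}+\frac52\big(\eta z^3\dot z+ijz^2\dot z^2\big)r^{-9}\Big].$$

Equations (12), (17) and (18) then give

$$z(r^{-5})'''\to\frac{15i}\ell\Big[-\frac{255}2J_{12}+\frac{105}2J_{11}-\frac{35}K(\eta J_9+3J_{10})\Big].$$

Eliminating the $I$'s from (13) at $k=7$ yields

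$$63J_{11}=150J_{12}+\frac{100J_{10}+(42\eta+7)J_9}K+\frac{2\eta J_7+10J_8}{K^2}.$$

The bracket in the previous formula thus equals

$$-\frac52J_{12}+\frac5{6K}(7J_9-26J_{10})+\frac5{6K^2}(2\eta J_7+10J_8).$$

In limit (I) all these $J$'s are of the same order and $J_{10}\sim\frac{35}{88}J_9$. Hence the bracket is not a constant multiple of $J_{12}$.

The other terms of (19) contribute $(\frac52-6ic_2)J_{12}$. It follows that

$$c_1=0,\qquad ic_2=\tfrac5{12}.$$

For $m=2$, restore $z=z_++z_-$. The second harmonics of $z^3b$ and $z\alpha\beta\dot z$ are

$$-s_3^2z_+^2\big(Er^2+\tfrac i2\ell r\dot r\big)\qquad\text{and}\qquad\tfrac14s_3^2\,\frac d{d\tau}\big[z_+^2(K-r^2)\big].$$

Use $q^2=-Ks_3^2$, equation (17), and $2ijI_{10}=10KJ_{12}+6J_{10}$. Apart from the factor $qs_3^2$, the residue of (19) is then

$$\tfrac52(KJ_{12}-J_{10})+ic_2(6J_{10}+17KJ_{12})=\tfrac{115}{12}KJ_{12}\not\equiv0 .$$

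This contradiction completes the proof of the Proposition.

## 7. Chaotic motion

We now prove Theorem 2. At $S=0$, the unstable circular orbits with $4<r<6$, multiplied by the sphere of spin directions, form a normally hyperbolic manifold. Its stable and unstable manifolds coincide. They consist of the homoclinic orbits, on which $L=L_c(E)$.

By Fenichel's theory [13] these manifolds persist for small $S$ and have Taylor expansions in $S$ to any finite order. On the apastron section they are graphs $L-L_c(E)=f^{u,s}$.

The Taylor coefficients are obtained recursively as the unique bounded solutions of linear equations along the unperturbed orbits. They are therefore homogeneous polynomials in the spin and $S$. By uniqueness, the construction commutes with the changes of variables of section 3 and with the restriction to null spin. To show that $f^u-f^s$ has a non-zero term of order at most five, it thus suffices to work with $H_*+\delta H$.

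Let $\mathcal J$ be the magnitude of the total angular momentum. Both $E$ and $\mathcal J$ are exactly conserved, and $Q_*$ is conserved below order $n$. On the manifold of circular orbits $\dot\psi\ne0$, so to this accuracy

$$\mathcal J-L_c(E)=\gamma(E,Q_*),\qquad\gamma=c(E)Q_*+O(Q_*^2).$$

The coefficient $c$ is non-zero, because Hamilton's equation for the spin phase makes it proportional to $\dot\psi$.

The function $\Psi=\mathcal J-L_c(E)-\gamma(E,Q_*)$ vanishes on both manifolds below order $n$. By (10) it obeys $\dot\Psi=-cF$ at order $n$. So, up to a non-zero factor, the $m$-th harmonic of $f^u-f^s$ at this order is the Melnikov integral $\int F_m\,d\tau$ along the homoclinic orbit. The oscillations at its two ends are summed in Abel's sense, which subtracts the values on the circular orbit.

In terms of a suitable multiple $\lambda$ of Mino time, the homoclinic orbit is

$$\frac1r=u_1+(u_c-u_1)\tanh^2\lambda,\qquad\frac{z_+}r\propto e^{i\nu\lambda}\,(3\tanh^2\lambda-3i\nu\tanh\lambda-1-\nu^2).$$

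Here $1/u_c$ is the radius of the circular orbit, $1/u_1$ is the apastron, and $\nu$ is real and non-zero. The second formula solves the Pöschl–Teller equation to which $\ddot z=-z/r^3$ reduces.

Hence $F_m\,d\tau$ is $e^{im\nu\lambda}d\lambda$ times a polynomial in $\tanh\lambda$. Shifting the contour by $i\pi$ picks up only the pole at $r=0$, so

$$\int F_m\,d\tau\ \propto\ \frac{\mathrm{Res}_m}{1-e^{-\pi m\nu}} .$$

The constants of the homoclinic orbits fill an arc of $\Gamma$. By the Proposition, one of these integrals is non-zero on an open subarc.

Return to the real system, and let $d\not\equiv0$ be the first non-zero Taylor coefficient of $f^u-f^s$. Choose $E$, and a circle of fixed $Q/S$ on the spin sphere, such that $d$ does not vanish identically on that circle.

Because $c\ne0$, a suitable level of $(E,\mathcal J)$ contains a hyperbolic periodic orbit close to this circle. Its stable and unstable manifolds meet the apastron section in two closed curves. The leading separation of these curves is proportional to $d(\psi)$.

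Both curves have the same action as the periodic orbit, so $d$ has zero mean in $\psi$. A non-zero trigonometric polynomial with zero mean changes sign. The two manifolds therefore cross for all sufficiently small $S>0$.

By the theorem of Burns and Weiss [14], a topological crossing of the stable and unstable manifolds of a hyperbolic periodic point implies that an iterate of the return map has a compact invariant set with the full two-shift as a factor. The topological entropy is thus positive, and Theorem 2 is proved.

## 8. Final remarks

The freedom to choose the hamiltonian can postpone the loss of integrability to fifth order in spin, and no further. By the construction in [7] this order is attained by a test black hole, so the bound is sharp. The obstruction (9) involves both chiralities of the curvature. It is therefore absent in the self-dual backgrounds, where the constants exist to all orders [10].

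Chaos has been proved here only for $a=0$. For a rotating black hole the result is Theorem 1, which excludes the pair of constants. The numerical finding of [7] that the Carter constant also fails on its own is not proved here. Dissipation, self-force and internal oscillations lie outside the class (1).
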